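\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Convergence rates for fully discrete Wasserstein gradient flows}
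\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The JKO scheme restricted to the nodes of a grid needs a mesh size $h$ much smaller than the time step $\tau$. We show that an implicit finite volume step on an arbitrary Voronoi mesh satisfies, with no error term, the variational inequality on which the analysis of the JKO scheme rests. We deduce that two finite volume schemes approximate the nonlinear drift-diffusion equation and the crowd motion model with an error $O(\sqrt h+\sqrt\tau)$ in the Wasserstein distance. No relation between $h$ and $\tau$ and no smoothness of the solution are required. We also prove the convergence, with a rate, of the random walk algorithm introduced for crowd motion by Maury, Roudneff-Chupin, Santambrogio, and Venel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlinear diffusion equations and macroscopic models of congested crowds are gradient flows for the Wasserstein distance $W_2$ \cite{AGS,MRS}. This structure comes with a discretization in time, the JKO scheme \cite{JKO}, whose error can be estimated knowing only the energy of the initial datum. Such robustness matters, because the solutions have free boundaries and, in the case of crowds, are discontinuous. It has proven difficult to keep it when space is discretized on a fixed mesh.

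Hraivoronska and Santambrogio \cite{HS} studied the JKO scheme restricted to measures carried by a regular grid of step $h$. They proved its convergence when $h$, the time step $\tau$, and the ratio $h/\tau$ tend to zero. The last condition cannot be dropped: mass has to jump by at least $h$ in order to move, and this is too expensive when $\tau$ is small. They raise the question of convergence rates, and they point to the size of the optimization problems and to the need for a regular grid as practical obstacles. They also recall that the crowd model was first simulated with a random walk algorithm \cite{MRSV}, for which a convergence proof was out of reach. In this paper we address these questions by removing the transport problem from the scheme and keeping it only in the analysis.

\subsection{The evolution equations and the inequality behind the JKO scheme}
On a bounded convex domain $\Omega\subset\R^d$ with no-flux boundary conditions, we consider
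\begin{equation}\label{eq:pde}
\partial_t\sigma=\Delta p+\nabla\cdot(\sigma\nabla V),
\end{equation}
the gradient flow of $\calF(\sigma)=\int f(\sigma)+\int V\dd\sigma$. The pressure is $p=\sigma f'(\sigma)-f(\sigma)$. The choice $f(s)=s\log s$ gives the Fokker--Planck equation, and $f(s)=s^m/(m-1)$ with $m>1$ gives the porous medium equation with drift. The crowd motion model corresponds to $f=0$ on $[0,1]$ and $f=+\infty$ elsewhere. The pressure law is then replaced by $\sigma\le1$, $p\ge0$, $p(1-\sigma)=0$.

One step of the JKO scheme defines $\sigma^{k+1}$ as the minimizer of $\calF+\frac1{2\tau}W_2^2(\cdot,\sigma^k)$. In these examples, if $V$ is convex, it satisfies the evolution variational inequality
\begin{equation}\label{eq:evi-intro}
W_2^2(\sigma^{k+1},\sigma)-W_2^2(\sigma^k,\sigma)\le2\tau\big(\calF(\sigma)-\calF(\sigma^{k+1})\big)\qquad\text{for every }\sigma.
\end{equation}
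The error estimates of \cite[Chapter~4]{AGS} are derived from inequalities of this type, which express the displacement convexity of $\calF$ \cite{McCann}.

\subsection{Contribution}
Let $\calT$ be any finite subset of $\Omega$ and let $\Delta_h$ be the two-point finite volume Laplacian of its Voronoi cells. Our starting point is that the implicit step
\[
u^{k+1}-\tau\Delta_hp^{k+1}=u^k
\]
satisfies \eqref{eq:evi-intro} for $V=0$ \emph{exactly} (Theorem~\ref{th:evi}). Here the discrete solution is seen as an atomic measure with the natural discrete energy, $W_2$ is the usual distance, and $\sigma$ is any density on $\Omega$. The reason is geometric. In the optimal transport between $\sigma$ and an atomic measure, every node receives a convex cell, and $\Delta_h$ applied to the Kantorovich potential is controlled by the mixed volume of this cell and the Voronoi cell. Minkowski's inequality then replaces the inequality between the trace and the determinant in McCann's theory. We also prove a reverse inequality for the solution of \eqref{eq:pde} tested against atomic measures, with an error of order $h$. The two inequalities together give the following results.
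\begin{enumerate}
\item A splitting scheme, which solves one convex problem with one unknown per cell at each step, has error $O(\sqrt h+\sqrt\tau)$ (Theorem~\ref{th:split}). This holds on every Voronoi mesh, for all $h$ and $\tau$, and for all data of finite energy. The constant does not depend on the shape of the cells or on the dimension, and it is uniform in the limit $m\to\infty$. The exponent of $h$ is optimal.
\item The implicit upwind scheme of \cite{BCH,CGT}, which dissipates the energy, satisfies an estimate of the same order on quasi-uniform Voronoi meshes for bounded data (Theorem~\ref{th:upwind}).
\item The random walk algorithm of \cite{MRSV} converges to the crowd motion model in a rectangle, with mean error $O(h^{1/4}\log(1/h))$ (Theorem~\ref{th:random}).
\end{enumerate}

\subsection{Related work}
Finite volume schemes that preserve the gradient structure were developed, among others, in \cite{CCH,BCH,CGT}. Their convergence is usually proven by compactness \cite{BCMS,CGT,FMP,HST}, as in \cite{HS}, and this gives no rate. One may try to reproduce \eqref{eq:evi-intro} with a discrete transport distance, but such distances converge to $W_2$ only under an isotropy condition on the mesh \cite{GKM}, and geodesic convexity may fail for them \cite{EM}.

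Rates are known in several neighboring situations. Without drift, degenerate diffusion can be treated in $H^{-1}$ \cite{RW}. Without diffusion, upwind schemes have order $1/2$ \cite{DL,MV}, also in transport distances and for rough velocities \cite{DLV,SS}. For degenerate convection-diffusion equations on Cartesian grids, the order $2/(19+d)$ is obtained in \cite{KRS}, in the stronger $L^1$ norm and for a different class of equations. Rates for a Lagrangian method are proven in \cite{GMN} for smooth solutions, and rates for the entropic JKO scheme, which is continuous in space, in \cite{BC}. To our knowledge, no error estimate was available for an Eulerian scheme for the crowd motion model, and none of order $1/2$ for nonsmooth solutions of the porous medium equation with drift in several dimensions.

Several of our tools come from elsewhere. Adding two variational inequalities to estimate an error is the method of \cite{NSV,AGS}. Volumes of Laguerre cells are used as discrete Jacobians in \cite{BCMO}. Inequalities between a discrete Laplacian and the volume of a subdifferential, close to Lemma~\ref{lem:mink}, appear in the proofs of discrete isoperimetric inequalities in \cite{Ham,GP}. Our treatment of upwinding uses weak BV estimates \cite{EGH} and a corrector in the spirit of \cite{DL}. The odometer and the Green function martingales of Section~\ref{sec:crowd} are standard in internal diffusion limited aggregation \cite{LP,JLS}.

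\subsection{Numerical aspects and open questions}
For crowd motion on $N$ cells, one step of the splitting scheme is a sparse linear program with $N$ unknowns (Proposition~\ref{prop:lp}). The scheme of \cite{HS}, in the reduced formulation of \cite{ABGV}, has of the order of $N^{1+1/d}$ unknowns. The splitting scheme also allows arbitrary local refinement, although our estimate only involves the size of the largest cell.

Our results have some limits. We need a convex domain, McCann's condition, and a semiconvex potential, none of which is needed in \cite{HS}. The schemes treated here are not minimizing movements, and the variational scheme of \cite{CGT}, as opposed to its implicit Euler counterpart, is not covered. We do not expect the exponent $1/4$ for the random algorithm to be optimal.

\bigskip
\textbf{Outline.} Section~\ref{sec:setting} introduces the models and the schemes and states the results. Section~\ref{sec:potential} treats the transport by the potential and shows that the order $\sqrt h$ cannot be improved. Section~\ref{sec:diffusion} contains the two variational inequalities and the error estimates for the deterministic schemes. Section~\ref{sec:crowd} deals with the algorithms specific to crowd motion.

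\section{Setting of the problem and statement of the main results}\label{sec:setting}

\subsection{Continuous models}
Let $\Omega\subset\R^d$ be open, bounded, and convex, with diameter $R$. We identify absolutely continuous measures with their densities. The energy is $\calF=\calU+\calV$, where $\calV(\sigma)=\int V\dd\sigma$, and $\calU(\sigma)=\int_\Omega f(\sigma)$ if $\sigma$ is absolutely continuous and $+\infty$ otherwise.

\medskip
\noindent\framebox{\begin{minipage}{0.96\linewidth}
\textbf{Assumptions on the energy density.} One of the following holds.
\begin{itemize}[leftmargin=3em]
\item[(D)] $f\in C([0,\infty))\cap C^1((0,\infty))$ is convex and superlinear, $f(0)=0$, and $s\mapsto s^df(s^{-d})$ is convex. We call $(u,p)$ a \emph{density-pressure pair} if $u\ge0$ and $p=P(u)$, where $P(s)=sf'(s)-f(s)$ and $P(0)=0$.
\item[(CM)] $|\Omega|>1$, $f=0$ on $[0,1]$, and $f=+\infty$ elsewhere. We call $(u,p)$ a \emph{density-pressure pair} if $0\le u\le1$, $p\ge0$, and $p(1-u)=0$.
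\end{itemize}
\end{minipage}}
\medskip

In case (D), $P$ is continuous and nondecreasing. In both cases $p\ge0$, $p=0$ when $u=0$, and every pair with $u>0$ satisfies
\begin{equation}\label{eq:mccann}
d\,p\,(1-\alpha^{1/d})\le\alpha f(u/\alpha)-f(u)\qquad\text{for all }\alpha>0.
\end{equation}
In case (D), this says that the convex function $s\mapsto s^df(us^{-d})$ lies above its tangent at $s=1$. In case (CM), the left-hand side is positive only if $u=1$ and $\alpha<1$, and then the right-hand side is infinite.

\medskip
\noindent\framebox{\begin{minipage}{0.96\linewidth}
\textbf{Assumptions on the potential.} For some $\beta,\Lambda\ge0$:
\begin{itemize}[leftmargin=3em]
\item[(V0)] $V$ is $\beta$-Lipschitz and $V+\frac\Lambda2|\cdot|^2$ is convex on $\overline\Omega$.
\item[(V1)] In addition, $\nabla V$ is $\Lambda$-Lipschitz.
\end{itemize}
\end{minipage}}
\medskip

We always assume (V0), and we mention (V1) when it is needed. At a point where $V$ is not differentiable, $\nabla V$ denotes any subgradient. Thus
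\begin{equation}\label{eq:V}
|\nabla V(x)|\le\beta,\qquad\nabla V(x)\cdot(y-x)\le V(y)-V(x)+\tfrac\Lambda2|x-y|^2\qquad(x\in\Omega,\ y\in\overline\Omega).
\end{equation}

\begin{definition}\label{def:solution}
A $W_2$-continuous curve $(\sigma_t)_{t\in[0,T]}$ in $\calP(\overline\Omega)$ with $\calF(\sigma_0)<\infty$ is a \emph{solution} of \eqref{eq:pde} if the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\partial_t\sigma+\nabla\cdot(\sigma v)=0$ in the sense of distributions on $(0,T)\times\R^d$, for some vector field $v$.
\item For a.e.\ $t$, we have $\sigma_tv_t=-\nabla p_t-\sigma_t\nabla V$ in $\Omega$, where $p_t\in W^{1,1}(\Omega)$ and $(\sigma_t,p_t)$ is a density-pressure pair almost everywhere.
\item $\calF(\sigma_t)$ is nonincreasing and $\frac12\int_0^T\|v_t\|^2_{L^2(\sigma_t)}\dd t\le E\coloneqq\calF(\sigma_0)-\inf\calF$.
\end{enumerate}
\end{definition}

The gradient flow of $\calF$ is a solution in this sense. We refer to \cite[Sections~10.4 and~11.2]{AGS} for the Fokker--Planck and porous medium equations and to \cite{MRS} for crowd motion. In what follows, $(\sigma_t)$ is any solution.

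\subsection{Discretization}
A \emph{mesh} is a set $\calT\subset\Omega$ of $N\ge2$ nodes. Its size and its Voronoi cells are
\[
h=\max_{y\in\overline\Omega}\dist(y,\calT),\qquad K_x=\{y\in\overline\Omega:|y-x|=\dist(y,\calT)\}\subset\overline{B_h(x)}.
\]
For $x\ne x'$, let $|I_{xx'}|$ be the $(d-1)$-dimensional measure of the interface $I_{xx'}=K_x\cap K_{x'}$. We write $x\sim x'$ if it is positive, in which case $|x-x'|\le2h$. The resulting graph is connected. We let $\Sigma$ be its set of edges, each counted once with an arbitrary orientation $(x,x')$, and we write $\delta g=g_x-g_{x'}$. With $a_{xx'}=|I_{xx'}|/|x-x'|$, the discrete Laplacian is
\[
\Delta_hg(x)=\frac1{|K_x|}\sum_{x'\sim x}a_{xx'}(g_{x'}-g_x),\qquad\text{so that}\qquad\sum_x|K_x|\,\tilde g_x\,\Delta_hg(x)=-\sum_\Sigma a\,\delta\tilde g\,\delta g .
\]
The outer normal of $K_x$ on $I_{xx'}$ is $\nu_{xx'}=(x'-x)/|x'-x|$. The identity $\int_{\partial K_x}(z-x)\cdot\nu=d|K_x|$ gives
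\begin{equation}\label{eq:geom}
\sum_{x'\sim x}|I_{xx'}|\,|x-x'|\le2d|K_x|.
\end{equation}
A measure $\rho=\sum_x\rho_x\delta_x\in\calP(\calT)$ has the density $u_x=\rho_x/|K_x|$ and the energy
\[
\calF_h(\rho)=\calU_h(\rho)+\calV(\rho),\qquad\calU_h(\rho)=\sum_x|K_x|f(u_x).
\]
Throughout, $\tau=T/n$ for an integer $n\ge1$, and $u^k$, $u^*$ denote the densities of $\rho^k$, $\rho^*$.

\begin{definition}[Splitting scheme]\label{def:split}
A stochastic matrix $Q$ on $\calT$ is \emph{admissible} if
\begin{equation}\label{eq:Q}
\sum_{x'}Q_{xx'}|x'-y|^2\le|x-\tau\nabla V(x)-y|^2+2\beta h\tau\qquad\text{for all }x\in\calT,\ y\in\overline\Omega .
\end{equation}
Given $\rho^k$, the \emph{prediction} is $\rho^*_{x'}=\sum_x\rho^k_xQ_{xx'}$. The \emph{correction} $\rho^{k+1}$ is defined by
\begin{equation}\label{eq:correction}
u-\tau\Delta_hp=u^*,\qquad(u_x,p_x)\text{ is a density-pressure pair for every }x,
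\end{equation}
with $u=u^{k+1}$.
\end{definition}

Admissible matrices exist on every mesh (Lemma~\ref{lem:Q}), and the correction is well defined (Lemma~\ref{lem:correction}). The mesh is \emph{Cartesian} if $\Omega$ is a box tiled by cubes of side $\ell$ and $\calT$ is the set of their centers, so that $h=\sqrt d\,\ell/2$. The natural choice is then the \emph{cloud-in-cell} matrix $Q_{xx'}=\lambda_{x'}(x-\tau\nabla V(x))$. Here $\lambda_{x'}$ is the tensor product of the piecewise affine hat functions centered at the coordinates of $x'$, each extended as a constant beyond the first and the last node. In other words, each cell is translated and shares its mass among the cells that it overlaps.

\begin{definition}[Upwind scheme]\label{def:upwind}
Given $\rho^k$, the density $u=u^{k+1}$ solves
\begin{equation}\label{eq:upwind}
|K_x|(u_x-u^k_x)+\tau\sum_{x'\sim x}a_{xx'}\Phi_{xx'}(q_x-q_{x'})=0,\qquad\Phi_{xx'}(s)=u_xs^+-u_{x'}s^-,
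\end{equation}
where $q=\zeta+V$. In case (D), $u\ge0$ and $\zeta=f'(u)$; if $f'(0^+)=-\infty$, all densities, including $u^0$, are required to be positive. In case (CM), $(u,\zeta)$ is a density-pressure pair at every node.
\end{definition}

\begin{definition}[Random walk scheme]\label{def:random}
Assume (CM), let the mesh be Cartesian with $d=2$, and fix an integer $J\ge1$. Given $\rho^k$, compute the cloud-in-cell prediction $\rho^*$. Split the excess mass $\ell^2(u^*_x-1)^+$ of each cell into $J$ equal packets, and release the packets one after the other in a fixed order. At each step, the released packet picks one of the four directions uniformly at random and moves to the next cell, or stays in place if it meets the wall. In a cell of density less than $1$, it leaves as much mass as the constraint $u\le1$ allows. It stops when it is empty. The final measure is $\rho^{k+1}$.
\end{definition}

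For $J=1$ this is the algorithm of \cite{MRSV}, in a room without obstacles or exits.

\subsection{Main results}
All the error estimates rest on the following inequality.

\begin{theorem}[Discrete variational inequality]\label{th:evi}
On any mesh, let $\rho,\rho^*\in\calP(\calT)$ satisfy \eqref{eq:correction}. Then, for every $\sigma\in\calP(\overline\Omega)$,
\[
W_2^2(\rho,\sigma)-W_2^2(\rho^*,\sigma)\le2\tau\big(\calU(\sigma)-\calU_h(\rho)\big).
\]
\end{theorem}

\begin{theorem}[Main result for the splitting scheme]\label{th:split}
Assume (D) or (CM). For every mesh, every $\tau$, every admissible $Q$, and every $\rho^0\in\calP(\calT)$, the splitting scheme satisfies
\begin{equation}\label{eq:main}
\max_{0\le k\le n}W_2^2(\rho^k,\sigma_{k\tau})\le C\big(W_2^2(\rho^0,\sigma_0)+h+\tau\big),
\end{equation}
where $C$ depends only on $T$, $R$, $\beta$, $\Lambda$, and an upper bound for $E$.
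\end{theorem}

For the upwind scheme we need a bound $M$ on the densities. In case (CM), we assume $u^0\le1$ and set $M=1$. In case (D), we set $M=\max\{s:f'(s)\le f'(\max u^0)+\beta R\}$.

\begin{theorem}[Main result for the upwind scheme]\label{th:upwind}
Assume (D) or (CM), and (V1). Suppose that distinct nodes are at distance at least $\kappa h$, with $\kappa>0$. For every $\tau$, the upwind scheme has a solution. Every solution has nonincreasing energy $\calF_h(\rho^k)$ and satisfies \eqref{eq:main}, with $C$ depending only on $T$, $\Omega$, $\beta$, $\Lambda$, $\kappa$, and upper bounds for $E$ and $M$.
\end{theorem}

\begin{theorem}[Main result for the random walk scheme]\label{th:random}
In the setting of Definition~\ref{def:random}, assume (V1), $u^0\le1$, and $\beta\tau\le\ell$. Then
\[
\E\Big[\max_{0\le k\le n}W_2^2(\rho^k,\sigma_{k\tau})\Big]\le C\Big(W_2^2(\rho^0,\sigma_0)+h+\tau+\sqrt{h/J}\,\log^2N\Big),
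\]
where $C$ depends only on $T$, $\Omega$, $\beta$, and $\Lambda$.
\end{theorem}

\begin{remark}
The choice $\rho^0_x=\sigma_0(K_x)$ gives $W_2(\rho^0,\sigma_0)\le h$. For the porous medium equation with $m\ge2$ and $\sigma_0\le1$, it also gives $E,M\le1+\beta R$. The constants in Theorems~\ref{th:split} and~\ref{th:upwind} are then independent of $m$. In Theorem~\ref{th:random}, the error in $W_2$ is $O(h^{1/4}\log(1/h))$ for $J=1$, and $O(h^{1/2}\log(1/h))$ for $J\ge1/h$.
\end{remark}

\section{Transport by the potential}\label{sec:potential}

In this section we study the prediction step. It may send a fraction of the mass of a node to other nodes, and this is why the evolution does not freeze when $\tau\ll h$. The price is a numerical diffusion, which determines the order of convergence.

\subsection{The prediction step}

\begin{lemma}\label{lem:Q}
On every mesh there is an admissible $Q$ such that $Q_{xx'}>0$ only if $x'$ is within distance $2h$ of the projection of $x-\tau\nabla V(x)$ onto $\overline\Omega$. On a Cartesian mesh, the cloud-in-cell matrix is admissible.
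\end{lemma}

\begin{proof}
Fix $x$ and let $z$ be this projection. Then $|z-x|\le\beta\tau$ and $|z-y|\le|x-\tau\nabla V(x)-y|$ for $y\in\overline\Omega$. The function
\[
(\lambda,y)\mapsto\sum_{x'}\lambda_{x'}\big(|x'-y|^2-|z-y|^2\big)
\]
is affine in each variable on $\calP(\calT)\times\overline\Omega$. By the minimax theorem, it has a saddle point $(\lambda^*,y^*)$ with value $r^2-|z-y^*|^2$, where $r=\dist(y^*,\calT)\le h$. Testing with $y=z$ shows that the value is nonnegative, so $|z-y^*|\le r$. Since $r\le|x-z|+|z-y^*|$, the value is at most $2h|x-z|\le2\beta h\tau$. Hence the row $Q_{x\,\cdot}=\lambda^*$ satisfies \eqref{eq:Q}. It charges only nodes at distance $r$ from $y^*$, which are within $2h$ of $z$.

For the cloud-in-cell matrix, consider first $d=1$ and set $z=x-\tau V'(x)$. We claim that
\[
\sum_{x'}\lambda_{x'}(z)(x'-y)^2-(z-y)^2\le\ell|z-x|.
\]
If $z$ lies between two consecutive nodes, the left-hand side is the product of the distances from $z$ to these nodes, and the claim follows. If $z$ lies beyond the last node $\bar x$, it equals $(z-\bar x)(2y-\bar x-z)\le\ell(z-\bar x)$, because $y\le\bar x+\ell/2$. The first node is treated in the same way. In dimension $d$, summing over the coordinates gives the bound $\ell\sqrt d\,\beta\tau=2\beta h\tau$.
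\end{proof}

\begin{lemma}\label{lem:prediction}
If $Q$ is admissible, then for every $\sigma\in\calP(\overline\Omega)$
\[
W_2^2(\rho^*,\sigma)\le(1+\Lambda\tau)W_2^2(\rho^k,\sigma)+2\tau\big(\calV(\sigma)-\calV(\rho^k)\big)+\beta\tau(\beta\tau+2h).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be an optimal plan between $\rho^k$ and $\sigma$. Applying $Q$ to its first variable gives a plan between $\rho^*$ and $\sigma$. By \eqref{eq:Q}, the cost of this plan is at most $\int|x-y-\tau\nabla V(x)|^2\dd\gamma+2\beta h\tau$. We expand the square and use \eqref{eq:V}.
\end{proof}

\subsection{Optimality of the order in $h$}

\begin{example}[Linear potential]\label{ex:sharp}
Consider (CM) with $\Omega=(0,8)$, $V(x)=-x$, and $T=1/2$. For an integer $j$, take $\ell=j^{-2}$ and $\tau=\ell/2$, so that $n=j^2$. Let $\sigma_0$ be the indicator function of $\bigcup_{i=0}^{j-1}(4i/j,(4i+1)/j)$ and let $\rho^0_x=\sigma_0(K_x)$. The solution is $\sigma_t=\sigma_0(\cdot-t)$, and $E\le8$.

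Each cloud-in-cell prediction moves half of the mass of every cell to the next one. The density stays below $1$ and the mass does not reach the right wall, so no correction takes place. Therefore $\rho^n$ is the law of $X+\frac12+\frac Y{2j}$, where $X$ has law $\rho^0$ and $Y$ is an independent binomial variable, normalized to have mean $0$ and variance $1$. If $3\le Y\le5$, this point is at distance at least $1/(2j)$ from the support of $\sigma_T$. By the central limit theorem, this event has probability bounded below for large $j$. Hence $W_2^2(\rho^n,\sigma_T)\ge ch$, while $W_2^2(\rho^0,\sigma_0)\le h^2$ and $\tau=h$. The order of \eqref{eq:main} in Theorem~\ref{th:split} is thus optimal.
\end{example}

\section{Nonlinear diffusion and congestion}\label{sec:diffusion}

This section covers the cases (D) and (CM) together. The strategy is as follows.
\begin{enumerate}
\item In Section~\ref{sec:tangent} we prove two inequalities of displacement convexity type between a density and an atomic measure, one starting from each of them.
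\item In Section~\ref{sec:comparison} we show that any sequence satisfying an approximate form of \eqref{eq:evi-intro} stays close to the solution.
\item In Sections~\ref{sec:split} and~\ref{sec:upwind} we verify this property for the two schemes.
\end{enumerate}

\subsection{Two tangent inequalities}\label{sec:tangent}
Let $\rho\in\calP(\calT)$ and let $\sigma$ be a probability density on $\Omega$. By Kantorovich duality,
\[
\tfrac12W_2^2(\rho,\sigma)=\max_{\varphi\in\R^\calT}\Big\{\sum_x\varphi_x\rho_x+\int\varphi^c\dd\sigma\Big\},\qquad\varphi^c(y)=\min_{x\in\calT}\big\{\tfrac12|x-y|^2-\varphi_x\big\}.
\]
The \emph{Laguerre cell} $L_x$ is the set of $y\in\overline\Omega$ for which the last minimum is attained at $x$. The cells are compact and convex, they cover $\overline\Omega$, and their overlaps are negligible. Replacing a maximizer $\varphi$ by $x\mapsto\min_{y\in\overline\Omega}\{\frac12|x-y|^2-\varphi^c(y)\}$, we may assume that they are all nonempty. We call such a $\varphi$ a \emph{potential for $(\rho,\sigma)$}. Then $\sigma(L_x)=\rho_x$, and the map $S$ equal to $x$ on $L_x$ is the optimal map from $\sigma$ to $\rho$. Moreover,
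\begin{align}
\tfrac12W_2^2(\rho,\sigma)-\tfrac12W_2^2(\rho',\sigma)&\le\sum_x\varphi_x(\rho_x-\rho'_x)&&\text{for all }\rho'\in\calP(\calT),\label{eq:dual}\\
\varphi_{x'}-\varphi_x&\le(x'-x)\cdot\Big(\frac{x+x'}2-y\Big)&&\text{for all }y\in L_x,\ x'\in\calT.\label{eq:cell}
\end{align}

Let $H_L(\nu)=\max_{y\in L}y\cdot\nu$ be the support function of $L$. We use Minkowski's first inequality \cite[Section~7.2]{Schneider}: if $K$ and $L$ are nonempty compact convex sets and $K$ has nonempty interior and outer normal $\nu$, then
\begin{equation}\label{eq:mink}
\int_{\partial K}H_L(\nu)\ge d\,|K|^{1-1/d}|L|^{1/d}.
\end{equation}

\begin{lemma}\label{lem:mink}
For every $x\in\calT$,
\[
\Delta_h\varphi(x)\le d\Big(1-\big(|L_x|/|K_x|\big)^{1/d}\Big).
\]
\end{lemma}

\begin{proof}
A point $z\in I_{xx'}$ satisfies $z\cdot\nu_{xx'}=\frac12(x+x')\cdot\nu_{xx'}$. Thus \eqref{eq:cell} gives
\[
H_{L_x}(\nu_{xx'})\le z\cdot\nu_{xx'}-\frac{\varphi_{x'}-\varphi_x}{|x'-x|}.
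\]
At a point $z\in\partial K_x\cap\partial\Omega$ we have $H_{L_x}(\nu)\le z\cdot\nu$, because $L_x\subset\overline\Omega$ and $\Omega$ is convex. Integrating over $\partial K_x$ and using $\int_{\partial K_x}z\cdot\nu=d|K_x|$, we obtain
\[
\int_{\partial K_x}H_{L_x}(\nu)\le d|K_x|-|K_x|\Delta_h\varphi(x).
\]
We conclude with \eqref{eq:mink}.
\end{proof}

\begin{proposition}[Tangent inequality at the atomic measure]\label{prop:discrete}
Let $(u_x,p_x)$ be density-pressure pairs, where $u$ is the density of $\rho$. If $\calU(\sigma)<\infty$ and $\varphi$ is a potential for $(\rho,\sigma)$, then
\[
\sum_x|K_x|\,p_x\,\Delta_h\varphi(x)\le\calU(\sigma)-\calU_h(\rho).
\]
\end{proposition}

\begin{proof}
If $u_x>0$, then $|L_x|>0$. Lemma~\ref{lem:mink}, inequality \eqref{eq:mccann} with $\alpha=|L_x|/|K_x|$, and Jensen's inequality give
\[
|K_x|\,p_x\,\Delta_h\varphi(x)\le|L_x|f\Big(\frac{\sigma(L_x)}{|L_x|}\Big)-|K_x|f(u_x)\le\int_{L_x}f(\sigma)-|K_x|f(u_x).
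\]
If $u_x=0$, then $p_x=0$ and $\sigma=0$ a.e.\ on $L_x$, so the first and the last expression both vanish. We sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:evi}]
We may assume $\calU(\sigma)<\infty$. By \eqref{eq:dual}, \eqref{eq:correction}, and summation by parts,
\[
\tfrac12W_2^2(\rho,\sigma)-\tfrac12W_2^2(\rho^*,\sigma)\le\tau\sum_x|K_x|\,\varphi_x\,\Delta_hp(x)=\tau\sum_x|K_x|\,p_x\,\Delta_h\varphi(x),
\]
and Proposition~\ref{prop:discrete} applies.
\end{proof}

For the reverse inequality, we send each Laguerre cell onto the corresponding Voronoi cell. The resulting map is not optimal, but its jumps have a favorable sign.

\begin{proposition}[Tangent inequality at the density]\label{prop:continuous}
Assume that $\calU(\sigma)$ and $\calU_h(\rho)$ are finite. Let $p\in W^{1,1}(\Omega)$ be such that $(\sigma,p)$ is a density-pressure pair a.e. Then
\[
\int_\Omega\nabla p\cdot(S(y)-y)\dd y\le\calU_h(\rho)-\calU(\sigma)+h\|\nabla p\|_{L^1}.
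\]
\end{proposition}

\begin{proof}
We consider only the cells $L_x$ with nonempty interior.

\emph{Step 1. A map in each cell.} Suppose that $u_x>0$. By Brenier's theorem, there is a convex function $\theta_x$ whose gradient pushes $\sigma|_{L_x}$ onto the constant density $u_x$ on $K_x$. Writing it as a supremum of affine functions with slopes in $K_x$, we may assume that it is finite on $\R^d$ and that $\nabla\theta_x\in K_x$ a.e. Its Alexandrov Hessian satisfies $\det D^2\theta_x=\sigma/u_x$ at $\sigma$-a.e.\ point of $L_x$ \cite[Theorem~4.4]{McCann}. Its trace $\Delta_A\theta_x$ is therefore at least $d(\sigma/u_x)^{1/d}$. We apply \eqref{eq:mccann} to the pair $(\sigma,p)$ with $\alpha=\sigma/u_x$ and integrate. Since $p=f(\sigma)=0$ where $\sigma=0$, we get
\begin{equation}\label{eq:step1}
\int_{L_x}p\,(d-\Delta_A\theta_x)\le\int_{L_x}\Big(\frac\sigma{u_x}f(u_x)-f(\sigma)\Big)=|K_x|f(u_x)-\int_{L_x}f(\sigma).
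\end{equation}
If $u_x=0$, we set $\theta_x(y)=x\cdot y$. Then the first and the last expression in \eqref{eq:step1} vanish.

\emph{Step 2. Integration by parts.} A mollification $\theta^\varepsilon$ of $\theta_x$ is convex and has its gradient in $K_x$. Since $p\ge0$,
\[
\int_{L_x}p\,\Delta\theta^\varepsilon+\int_{L_x}\nabla p\cdot\nabla\theta^\varepsilon=\int_{\partial L_x}p\,\nabla\theta^\varepsilon\cdot\nu\le\int_{\partial L_x}p\,H_{K_x}(\nu).
\]
As $\varepsilon\to0$, we have $\nabla\theta^\varepsilon\to\nabla\theta_x$ and $0\le\Delta\theta^\varepsilon\to\Delta_A\theta_x$ a.e. Dominated convergence and Fatou's lemma give
\begin{equation}\label{eq:step2}
\int_{L_x}p\,\Delta_A\theta_x+\int_{L_x}\nabla p\cdot\nabla\theta_x\le\int_{\partial L_x}p\,H_{K_x}(\nu).
\end{equation}

\emph{Step 3. The interfaces.} On a common face of $L_x$ and $L_{x'}$, the outer normal of $L_x$ is $\nu=(x'-x)/|x'-x|$. Whether or not $x\sim x'$, the cells $K_x$ and $K_{x'}$ are separated by the bisector of $x$ and $x'$, which has the same normal. Hence $H_{K_x}(\nu)+H_{K_{x'}}(-\nu)\le0$. The two traces of $p$ on the face agree and are nonnegative, so the face contributes a nonpositive amount to the sum over $x$ of the right-hand sides of \eqref{eq:step2}. On $\partial\Omega$ we have $H_{K_x}(\nu)\le y\cdot\nu$. This sum is therefore at most
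\[
\int_{\partial\Omega}p\,y\cdot\nu=\int_\Omega\nabla p\cdot y+d\int_\Omega p.
\]
Let $\xi=\nabla\theta_x$ on $L_x$. Summing \eqref{eq:step2} and then using \eqref{eq:step1}, we find
\[
\int_\Omega\nabla p\cdot(\xi-y)\le\sum_x\int_{L_x}p\,(d-\Delta_A\theta_x)\le\calU_h(\rho)-\calU(\sigma).
\]
It remains to observe that $|\xi-S|\le h$.
\end{proof}

\subsection{Comparison with the continuous solution}\label{sec:comparison}

\begin{lemma}\label{lem:comparison}
Let $\rho^0,\dots,\rho^n\in\calP(\calT)$, with $\calF_h(\rho^k)<\infty$ for $k\ge1$. Suppose that there are $A\ge\Lambda$ and real numbers $r_k$ such that, for $0\le k<n$ and every $\sigma$ of finite energy,
\begin{equation}\label{eq:approx-evi}
W_2^2(\rho^{k+1},\sigma)\le W_2^2(\rho^k,\sigma)+2\tau\big(\calF(\sigma)-\calF_h(\rho^{k+1})\big)+A\tau\max_{j\in\{k,k+1\}}W_2^2(\rho^j,\sigma)+r_k.
\end{equation}
Then, with $C$ depending only on $T$, $R$, $\beta$, $A$, and an upper bound for $E$,
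\[
\max_{0\le k\le n}W_2^2(\rho^k,\sigma_{k\tau})\le C\Big(W_2^2(\rho^0,\sigma_0)+h+\tau+\max_{0\le k\le n}\sum_{j<k}r_j\Big).
\]
\end{lemma}

\begin{proof}
Set $t_k=k\tau$, $e_k=W_2^2(\rho^k,\sigma_{t_k})$, and $s_k=\int_{t_k}^{t_{k+1}}\|v_t\|_{L^2(\sigma_t)}\dd t$. Then $\sum_ks_k\le\sqrt{2ET}$. For $t\in[t_k,t_{k+1}]$, let $g(t)=W_2^2(\rho^{k+1},\sigma_t)$. Since $W_2(\sigma_t,\sigma_{t_{k+1}})\le s_k$, we have $g(t)\le e_{k+1}+2Rs_k$.

By \cite[Theorem~8.4.7 and Remark~8.4.8]{AGS}, $g$ is absolutely continuous and $g'(t)=2\int(y-S_t(y))\cdot v_t\dd\sigma_t$ for a.e.\ $t$, where $S_t$ is the optimal map from $\sigma_t$ to $\rho^{k+1}$. We insert $\sigma_tv_t=-\nabla p_t-\sigma_t\nabla V$ and use Proposition~\ref{prop:continuous}, inequality \eqref{eq:V}, and the bound $\|\nabla p_t\|_{L^1}\le\|v_t\|_{L^2(\sigma_t)}+\beta$. This gives
\[
g'(t)\le2\big(\calF_h(\rho^{k+1})-\calF(\sigma_t)\big)+\Lambda g(t)+2h\big(\|v_t\|_{L^2(\sigma_t)}+\beta\big).
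\]
We integrate over $[t_k,t_{k+1}]$, using $\calF(\sigma_t)\ge\calF(\sigma_{t_{k+1}})$, and add \eqref{eq:approx-evi} with $\sigma=\sigma_{t_k}$. The terms $g(t_k)$ and $\calF_h(\rho^{k+1})$ cancel, and we are left with
\[
e_{k+1}\le e_k+A\tau(e_k+2e_{k+1})+2\tau\big(\calF(\sigma_{t_k})-\calF(\sigma_{t_{k+1}})\big)+(4AR\tau+2h)s_k+2\beta h\tau+r_k.
\]
Summing, and using $e_k\le R^2$ for the last index, we get
\[
e_k\le e_0+3A\tau\sum_{j<k}e_j+2\tau(AR^2+E)+(4AR\tau+2h)\sqrt{2ET}+2\beta Th+\sum_{j<k}r_j.
\]
The discrete Gr\"onwall lemma concludes the proof.
\end{proof}

\subsection{Convergence of the splitting scheme}\label{sec:split}
For $g$ with $\sum_x|K_x|g_x=0$, let $\|g\|_{-1}^2=\sum_x|K_x|g_x\,((-\Delta_h)^{-1}g)_x$. Let $\Psi(s)=\int_0^{s^+}P$ in case (D). In case (CM), let $\Psi=0$ on $(-\infty,1]$ and $\Psi=+\infty$ elsewhere.

\begin{lemma}\label{lem:correction}
For every $\rho^*\in\calP(\calT)$, problem \eqref{eq:correction} has a unique solution $u$. It is the minimizer of
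\[
\sum_x|K_x|\Psi(u_x)+\frac1{2\tau}\|u-u^*\|^2_{-1}\qquad\text{among }u\in\R^\calT\text{ with }\sum_x|K_x|u_x=1.
\]
\end{lemma}

\begin{proof}
The functional is strictly convex, lower semicontinuous, and coercive, and $\Psi$ is continuous at $1/|\Omega|$. So there is a unique minimizer. It is characterized by the existence of $p_x\in\partial\Psi(u_x)$ such that $p+\tau^{-1}(-\Delta_h)^{-1}(u-u^*)$ is constant, that is, $u-\tau\Delta_hp=u^*$. Here $p\ge0$. If we had $u_x<0$, then $p_x=0$ and $\Delta_hp(x)\ge0$, which would give $u_x\ge u^*_x\ge0$. Hence $u\ge0$, and the optimality conditions are equivalent to \eqref{eq:correction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Adding the inequalities of Theorem~\ref{th:evi} and Lemma~\ref{lem:prediction}, we obtain \eqref{eq:approx-evi} with $A=\Lambda$ and
\begin{equation}\label{eq:rk}
r_k=2\tau\big(\calV(\rho^{k+1})-\calV(\rho^k)\big)+\beta\tau(\beta\tau+2h).
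\end{equation}
The partial sums of $r_k$ are at most $2\beta R\tau+\beta T(\beta\tau+2h)$, and Lemma~\ref{lem:comparison} applies.
\end{proof}

\subsection{Convergence of the upwind scheme}\label{sec:upwind}
We work under the assumptions of Theorem~\ref{th:upwind}, and $C$ denotes constants with the dependence stated there. The upwind flux differs from the flux in Theorem~\ref{th:evi}, and the upwind drift is not pointwise consistent on a general mesh. Both defects will be controlled by
\[
\calD_k=\sum_\Sigma a\Big(\delta u\,\delta\zeta+|\delta V|\frac{(\delta u)^2}{\bar u}\Big),\qquad\bar u=\max(u_x,u_{x'}),
\]
where $u=u^{k+1}$ and $0/0=0$. Note that $\delta u\,\delta\zeta\ge0$, since $\zeta_x\in\partial f(u_x)$. We write $\gamma_x$ for the $(d-1)$-dimensional measure of $\partial K_x\cap\partial\Omega$, so that $\sum_x\gamma_x\le C$.

\begin{lemma}\label{lem:apriori}
The upwind scheme has a solution. Every solution satisfies $\calF_h(\rho^{k+1})\le\calF_h(\rho^k)$, $u^k\le M$, and $\tau\sum_{k<n}\calD_k\le C$.
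\end{lemma}

\begin{proof}
\emph{Existence.} The allowed values of $(u,\zeta)$ form a curve, on which $u$ and $\zeta$ are continuous nondecreasing functions of the parameter $w=u+\zeta$. Let $\Theta_x(w)$ be the left-hand side of \eqref{eq:upwind}. Choose $\overline w_x$ such that $\zeta(\overline w_x)+V(x)$ is a constant, so large that $u(\overline w_x)\ge u^k_x$ for all $x$. If $w\le\overline w$ and $w_x=\overline w_x$, no mass enters the cell $x$, and $\Theta_x(w)\ge0$. If $f'(0^+)=-\infty$, choose $\underline w$ in the same way with a very negative constant. Otherwise, let $\underline w_x$ be the left endpoint of the curve, where $u=0$. In both cases, if $w\ge\underline w$ and $w_x=\underline w_x$, no mass leaves the cell $x$, and $\Theta_x(w)\le0$. By the Poincar\'e--Miranda theorem, $\Theta$ has a zero. The total mass is conserved because the fluxes are antisymmetric.

\emph{Energy and upper bound.} By convexity,
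\[
\calF_h(\rho^{k+1})-\calF_h(\rho^k)\le\sum_xq_x(\rho^{k+1}_x-\rho^k_x)=-\tau\sum_\Sigma a\,\Phi(\delta q)\,\delta q\le0.
\]
In case (D), at a maximum point $x$ of $q$, equation \eqref{eq:upwind} gives $u^{k+1}_x\le u^k_x$. Hence $\max(f'(u^k)+V)$ is nonincreasing in $k$, and $u^k\le M$.

\emph{Entropy.} Let $\calH_k=\sum_x|K_x|u^k_x\log u^k_x\in[-|\Omega|,\log M]$. Orient the edges so that $\delta q\ge0$. We multiply \eqref{eq:upwind} by $\log(u_x+\varepsilon)$, sum over $x$, and use the convexity of $(s+\varepsilon)\log(s+\varepsilon)$. For all $u_x,u_{x'}\ge0$ we have the elementary inequality
\[
\liminf_{\varepsilon\to0}\,u_x\log\frac{u_x+\varepsilon}{u_{x'}+\varepsilon}\ge\delta u+\frac{(\delta u)^2}{2\bar u}.
\]
It follows from Taylor's formula for $s\log s$ if both values are positive, and it is immediate otherwise. Letting $\varepsilon\to0$, we get
\[
\tau\sum_\Sigma a\Big(\delta u\,\delta q+|\delta q|\frac{(\delta u)^2}{2\bar u}\Big)\le\calH_k-\calH_{k+1}.
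\]
Now $\delta q=\delta\zeta+\delta V$ and $|\delta V|(\delta u)^2/\bar u\le|\delta q|(\delta u)^2/\bar u+\delta u\,\delta\zeta$. Therefore
\[
\tfrac\tau2\calD_k\le\calH_k-\calH_{k+1}+\tau\sum_x|K_x|\,u_x\,\Delta_hV(x).
\]
By Taylor's formula, \eqref{eq:geom}, and $\int_{\partial K_x}\nu=0$, we have $|K_x|\Delta_hV(x)\le d\Lambda|K_x|+\beta\gamma_x$. Since $u\le M$, the last sum is at most $C$. We sum over $k$.
\end{proof}

By \eqref{eq:geom} and the separation of the nodes,
\begin{equation}\label{eq:perimeter}
h\sum_{x'\sim x}|I_{xx'}|\le C|K_x|\le Ch^d.
\end{equation}

\begin{lemma}\label{lem:bv}
Let $\varphi$ be a potential and let $y_x\in L_x$ for every $x$. Then $\sum_\Sigma|I_{xx'}|\,|y_x-y_{x'}|\le C$.
\end{lemma}

\begin{proof}
The function $\psi(z)=\max_x\{\frac12|x|^2-\varphi_x+y_x\cdot(z-x)\}$ is convex on $\R^d$, with gradient in $\overline\Omega$. By \eqref{eq:cell}, $y_x\in\partial\psi(x)$. The subgradients of a convex function $g$ on a ball $B_r$ are bounded by $Cr^{-d-1}\int_{B_{2r}}|g|$ \cite[Section~6.3]{EG}. We apply this to $\psi$ minus the affine function with the same mean and the same mean gradient on $B_{6h}(x)$. Using the Poincar\'e inequality twice, we obtain
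\[
|y_x-y_{x'}|\le Ch^{1-d}|D^2\psi|(B_{6h}(x))\qquad\text{for }x'\sim x.
\]
The balls $B_{6h}(x)$ have bounded overlap and lie in a ball $B$ of radius $7R$. By \eqref{eq:perimeter}, the sum in the statement is at most $C|D^2\psi|(B)\le C\Delta\psi(B)$. This is bounded by the divergence theorem, since $\nabla\psi$ takes its values in $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upwind}]
Fix $k$ and a density $\sigma$ of finite energy. Write $\rho=\rho^{k+1}$ and $W=W_2(\rho,\sigma)$, and let $\varphi$ be a potential for $(\rho,\sigma)$. By \eqref{eq:dual} and \eqref{eq:upwind},
\begin{equation}\label{eq:up-start}
\frac{W^2-W_2^2(\rho^k,\sigma)}{2\tau}\le-\sum_\Sigma a\,\Phi(\delta q)\,\delta\varphi.
\end{equation}

\emph{Step 1. Separating pressure and drift.} Set $p=u\zeta-f(u)$, so that $(u,p)$ is a density-pressure pair. Since $\zeta\in\partial f(u)$, the number $\delta p$ lies between $u_{x'}\delta\zeta$ and $u_x\delta\zeta$. So does $\Phi(\delta q)-\Phi(\delta V)$, because the slopes of $\Phi$ are $u_x$ and $u_{x'}$. Hence
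\[
|\Phi(\delta q)-\Phi(\delta V)-\delta p|\le\delta u\,\delta\zeta.
\]
By \eqref{eq:cell}, $|\delta\varphi|\le2Rh$ on every edge. By Proposition~\ref{prop:discrete}, the right-hand side of \eqref{eq:up-start} is therefore at most
\[
\calU(\sigma)-\calU_h(\rho)+2Rh\calD_k+\mathsf A,\qquad\mathsf A=\sum_xu_x\sum_{x'\sim x}|I_{xx'}|\,b_{xx'}^+\,(\varphi_{x'}-\varphi_x),
\]
where $b_{xx'}=(V(x)-V(x'))/|x-x'|=-b_{x'x}$.

\emph{Step 2. The consistent part of the drift.} Let $y_x\in L_x$ be the barycenter of $\sigma|_{L_x}$, or any point of $L_x$ if $\rho_x=0$, and set $g_x=x-y_x$. Then $|g_x|\le R$ and $\sum_x\rho_x|g_x|^2\le W^2$. By \eqref{eq:cell} and \eqref{eq:geom},
\[
\mathsf A\le\sum_xu_x\,g_x\cdot\sum_{x'\sim x}|I_{xx'}|\,b^+_{xx'}(x'-x)+2d\beta h.
\]
Let $c_{xx'}$ be the barycenter of $I_{xx'}$. Define $\chi_{xx'}=x'-c_{xx'}$ if $b_{xx'}>0$ and $\chi_{xx'}=x-c_{xx'}$ if $b_{xx'}<0$, and set $\chi_{xx'}=0$ otherwise. Then $\chi_{xx'}=\chi_{x'x}$, $|\chi_{xx'}|\le h$, and
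\[
b^+_{xx'}(x'-x)=b_{xx'}(c_{xx'}-x)+b_{xx'}\chi_{xx'}.
\]
We write $\mathsf A\le\mathsf A_1+\mathsf A_2+2d\beta h$ accordingly. We have $|b_{xx'}+\nabla V(x)\cdot\nu_{xx'}|\le\frac\Lambda2|x-x'|$, and $\int_{\partial K_x}(\xi\cdot\nu)(z-x)=|K_x|\xi$ for every vector $\xi$. With \eqref{eq:geom}, this gives
\[
\Big|\sum_{x'\sim x}|I_{xx'}|\,b_{xx'}(c_{xx'}-x)+|K_x|\nabla V(x)\Big|\le d\Lambda h|K_x|+\beta h\gamma_x.
\]
Using $u\le M$, and then \eqref{eq:V} integrated against the optimal plan, we find
\[
\mathsf A_1\le\sum_x\rho_x\nabla V(x)\cdot(y_x-x)+Ch\le\calV(\sigma)-\calV(\rho)+\tfrac\Lambda2W^2+Ch.
\]

\emph{Step 3. The remainder.} Orient the edges so that $u_x\ge u_{x'}$. By the antisymmetry of $b$,
\[
\mathsf A_2=\sum_\Sigma|I_{xx'}|\,b_{xx'}\,\chi_{xx'}\cdot\big(\delta u\,g_x+u_{x'}(g_x-g_{x'})\big).
\]
For the first term we use $|\delta u||g_x|\le(\delta u)^2/\bar u+u_x|g_x|^2$, the identity $|I_{xx'}||b_{xx'}|=a_{xx'}|\delta V|$, and \eqref{eq:perimeter}. It contributes at most $h\calD_k+CW^2$. The second term contributes at most
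\[
\beta Mh\sum_\Sigma|I_{xx'}|\big(|x-x'|+|y_x-y_{x'}|\big)\le Ch,
\]
by \eqref{eq:geom} and Lemma~\ref{lem:bv}.

Altogether, \eqref{eq:approx-evi} holds with $A=C$ and $r_k=Ch\tau(1+\calD_k)$. By Lemma~\ref{lem:apriori}, $\sum_kr_k\le Ch$, and Lemma~\ref{lem:comparison} applies.
\end{proof}

\section{Crowd motion model}\label{sec:crowd}

In this section we assume (CM). We first give a second description of the deterministic correction, and then turn to the random one.

\subsection{The correction as a linear program}

\begin{proposition}\label{prop:lp}
Let $(u,p)$ solve \eqref{eq:correction}. Then $w=\tau p$ is the unique solution of
\[
\min\Big\{\sum_x|K_x|w_x:\ w\ge0,\ \ u^*+\Delta_hw\le1\Big\}.
\]
\end{proposition}

\begin{proof}
The function $w=\tau p$ is feasible, so it suffices to show that $w\le\tilde w$ for every feasible $\tilde w$. Suppose that $w-\tilde w$ has a positive maximum at $x$. Then $p_x>0$, so $u_x=1$ and $\Delta_h(w-\tilde w)(x)\ge0$. The maximum is therefore also attained at the neighbors of $x$. By connectedness $u\equiv1$, which contradicts $|\Omega|>1$.
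\end{proof}

This is the least action principle of the divisible sandpile \cite{LP}. The random walk scheme satisfies the same equation up to a martingale term, which we now estimate.

\subsection{The random correction}
We are in the setting of Theorem~\ref{th:random}, and $C$ denotes constants with the dependence stated there. Fix $\rho^*$ and write $\rho=\rho^{k+1}$. Let $\eta=\sum_x\ell^2(u^*_x-1)^+$ be the total excess, and let $\mu\le\eta$ be the largest mass of a packet. We may assume $\eta>0$. Since $|\Omega|>1$, a packet is empty by the time it has visited every cell, so the procedure ends almost surely.

Number the steps of all the packets consecutively. At step $i$, a mass $m_i\le\mu$ goes from $X_i$ to $X'_i$, and $m_i$ and $X_i$ are determined by the previous steps. For $g\in\R^\calT$, the conditional mean of $g(X_i')-g(X_i)$ is $\frac{\ell^2}4\Delta_hg(X_i)$. Define
\[
w_x=\frac14\sum_{i:X_i=x}m_i,\qquad\calM(g)=\sum_im_i\Big(g(X_i')-g(X_i)-\frac{\ell^2}4\Delta_hg(X_i)\Big).
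\]
For every realization and every $g$, we have
\begin{equation}\label{eq:pathwise}
\sum_xg_x(\rho_x-\rho^*_x)=\sum_x\ell^2w_x\Delta_hg(x)+\calM(g).
\end{equation}
A packet only leaves cells of density at least $1$, and these cells have density $1$ at the end. Thus $(u_x,w_x)$ is a density-pressure pair for every $x$. In particular $\min w=0$, because some cell is not saturated.

We want to take for $g$ a potential for $(\rho,\sigma)$. This potential depends on the whole realization, so $\calM(\varphi)$ need not have mean zero. We therefore expand it in Green functions. Let $G_z$ be the function of mean zero with $-\ell^2\Delta_hG_z=\mathbf 1_{\{z\}}-1/N$, and set
\[
Z=\max_{z\in\calT}|\calM(G_z)|.
\]

\begin{lemma}\label{lem:random-evi}
For every realization and every $\sigma\le1$, we have $W_2^2(\rho,\sigma)\le W_2^2(\rho^*,\sigma)+8|\Omega|Z$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a potential for $(\rho,\sigma)$. By Proposition~\ref{prop:discrete}, $\sum_x\ell^2w_x\Delta_h\varphi(x)\le0$. By \eqref{eq:dual} and \eqref{eq:pathwise}, it suffices to show that $\calM(\varphi)\le4|\Omega|Z$. Up to a constant, $\varphi=-\sum_z\ell^2\Delta_h\varphi(z)\,G_z$, and $\calM$ is linear and vanishes on constants. Hence $\calM(\varphi)\le Z\sum_z\ell^2|\Delta_h\varphi(z)|$. The function $\Delta_h\varphi$ has mean zero, and it is at most $2$ by Lemma~\ref{lem:mink}. So the last sum is at most $4|\Omega|$.
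\end{proof}

\begin{lemma}\label{lem:noise}
Conditionally on $\rho^*$, we have $\E Z\le C\sqrt{\mu\eta}\,\log^2N$.
\end{lemma}

\begin{proof}
Let $\Gamma=\max\{1,\max_zG_z(z)\}$. The matrix $(G_z(x))$ is symmetric and positive semidefinite, and $\sum_\Sigma(\delta G_z)^2=G_z(z)$. Thus $|G_z|\le\Gamma$ and $|\delta G_z|\le\Gamma$. If the grid has $n_1\times n_2$ cells, the normalized eigenvectors of $-\ell^2\Delta_h$ are products of cosines, with squares at most $4/N$. The eigenvalues are $\sum_{i=1,2}4\sin^2(\pi j_i/2n_i)\ge4\sum_{i=1,2}j_i^2/n_i^2$, with $0\le j_i<n_i$. Consequently
\[
G_z(z)\le\frac1{n_1n_2}\sum_{j\ne0}\frac1{j_1^2/n_1^2+j_2^2/n_2^2}\le C\log N,\qquad\text{so}\qquad\Gamma\le C\log N.
\]

Taking $g=G_z$ in \eqref{eq:pathwise} and using $\sum_x|\rho_x-\rho_x^*|=2\eta$, we see that $w_z$ differs from the mean of $w$ by at most $2\Gamma\eta+Z$. Since $\min w=0$,
\begin{equation}\label{eq:odometer}
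\max w\le4\Gamma\eta+2Z.
\end{equation}

For fixed $z$, $\calM(G_z)$ is the final value of a martingale with increments bounded by $2\mu\Gamma$. The sum $Y_z$ of their conditional variances satisfies
\[
Y_z\le\mu\sum_xw_x\sum_{x'\sim x}\big(G_z(x')-G_z(x)\big)^2\le2\mu\Gamma\max w\le8\mu\eta\Gamma^2+4\mu\Gamma Z,
\]
where we used \eqref{eq:odometer}. Let $\theta=1/(8\Gamma\sqrt{\mu\eta})$, so that $\theta\mu\Gamma\le1/8$ and $\theta^2Y_z\le\frac18+\frac12\theta Z$. Since $e^s\le1+s+s^2$ for $|s|\le1$, the usual exponential supermartingale and Fatou's lemma give
\[
\E\exp\big(\pm\theta\calM(G_z)-\theta^2Y_z\big)\le1.
\]
Summing over $z$ and over both signs, we get $\E\exp(\frac12\theta Z-\frac18)\le2N$. By Jensen's inequality, $\E Z\le2\theta^{-1}(\log(2N)+\frac18)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:excess}
If $u^k\le1$, then $\mu\le C\tau\ell/J$ and $\eta\le C\tau$.
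\end{lemma}

\begin{proof}
Since $\beta\tau\le\ell$, only the nodes $x$ with $|x-x'|_\infty\le\ell$, of which there are at most nine, can send mass to $x'$. Thus
\[
u^*_{x'}\le\sum_{|x-x'|_\infty\le\ell}\lambda_{x'}(x-\tau\nabla V(x)),
\]
and $\lambda_{x'}$ is $(\sqrt2/\ell)$-Lipschitz. The sum equals $1$ if $\nabla V$ is replaced by $0$. Hence $u^*\le1+C\tau/\ell$, which gives the bound on $\mu$. If the cell of $x'$ does not touch $\partial\Omega$, the sum also equals $1$ when $\nabla V(x)$ is replaced by $\nabla V(x')$, because the lattice translates of a hat function form a partition of unity. For these cells, (V1) gives $u^*_{x'}\le1+C\tau$. There are at most $C/\ell$ other cells, each with excess at most $C\tau\ell$. The bound on $\eta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Let $Z_k$ be the variable $Z$ of the $k$-th correction, with $Z_k=0$ if there is no excess. By Lemmas~\ref{lem:Q}, \ref{lem:prediction}, and~\ref{lem:random-evi}, every realization satisfies \eqref{eq:approx-evi} with $A=\Lambda$ and with the remainder \eqref{eq:rk} increased by $8|\Omega|Z_k$. Since $E\le\beta R$, Lemma~\ref{lem:comparison} gives
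\[
\max_{0\le k\le n}W_2^2(\rho^k,\sigma_{k\tau})\le C\Big(W_2^2(\rho^0,\sigma_0)+h+\tau+\sum_{k<n}Z_k\Big).
\]
By Lemmas~\ref{lem:noise} and~\ref{lem:excess}, $\E Z_k\le C\tau\sqrt{\ell/J}\,\log^2N$. We take expectations and use $n\tau=T$ and $\ell=\sqrt2\,h$.
\end{proof}

\end{document}
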